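\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bR}{\overline{\mathcal{R}}{}}
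\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\bO}{\overline{\Omega}{}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the dependence of positive scalar curvature bordism\\ on the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound Stolz' positive scalar curvature groups from above. Let $\Gamma=G\times\Z^r$ with $G$ finite and solvable. Rationally and after inverting the Bott manifold, we prove that $R^{\spin}_*(B\Gamma)$ is the tensor product of $R^{\spin}_*(\pt)$ with $KO_*(C^*\Gamma)$. Hence the rational form of Stolz' conjecture on the higher index holds for $\Gamma$ if and only if it holds for the trivial group. In the same rational and stable sense we prove, without any hypothesis on the trivial group, an Artin induction theorem for arbitrary metrics of positive scalar curvature, and we classify spherical space forms with solvable fundamental group up to positive scalar curvature bordism.
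\end{abstract}

\section{Introduction}

Metrics of positive scalar curvature (psc) on spin manifolds are compared by means of Stolz' exact sequence \cite{Stolz,RS}
\begin{equation}\label{eq:stolz}
\cdots\to\Pos^{\spin}_n(X)\to\Omega^{\spin}_n(X)\to R^{\spin}_n(X)\xrightarrow{\ \partial\ }\Pos^{\spin}_{n-1}(X)\to\cdots .
\end{equation}
A cycle for $R^{\spin}_n(X)$ is a compact spin $n$-manifold $W$ with a map to the CW complex $X$ and a psc metric on $\partial W$. A bordism of cycles is a manifold with corners whose side boundary carries a psc metric. Metrics are always products near boundaries. By a theorem of Stolz, two psc metrics on a closed connected spin manifold $M$ of dimension $n\ge5$ are concordant if and only if the cycle $M\times[0,1]$ which they define vanishes in $R^{\spin}_{n+1}(B\pi_1M)$.

The higher index of the Dirac operator is a homomorphism $\Ind\colon R^{\spin}_*(B\Gamma)\to KO_*(C^*\Gamma)$, compare \cite{PS}. Stolz conjectured that it becomes an isomorphism when the Bott manifold is inverted \cite[Section 5]{RS}. We study the rational form of this conjecture. Let $\kappa$ be the class of the $K3$ surface. The ring $\Omega^{\spin}_*\otimes\Q$ is generated by $\kappa$ and the spaces $\HH P^k$, $k\geq2$, and psc manifolds act as zero on $R^{\spin}_*(X)$. Rationally, it is therefore the same to invert $\kappa$ or the Bott manifold. We put
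\[
\cR(X):=R^{\spin}_*(X)[\kappa^{-1}]\otimes\Q .
\]
This is a graded vector space over the graded field $\Bbbk:=\Q[\kappa^{\pm1}]\cong KO_*(\R)\otimes\Q$. Closed manifolds span a copy of $\Bbbk$ in $\cR(\pt)$. The \emph{rational Stolz conjecture} for $\Gamma$ says that $\Ind\colon\cR(B\Gamma)\to KO_*(C^*\Gamma)\otimes\Q$ is bijective.

Two aspects of this question are well developed. The first concerns the classes of closed manifolds, that is, the existence of psc metrics. Stably, this was settled for finite groups by Rosenberg and Stolz \cite{RSstable}, and recently for all groups by Ma, Wang, Xie, Yu and Zhu \cite{MWXYZ}. The second consists of lower bounds, obtained by computing indices of examples \cite{BG,XYZ}. A typical result is the following theorem of Piazza, Schick and Zenobi \cite{PSZ}, which extends \cite{KRS}.

\begin{theorem}\label{theo:PSZ}
Let $n\ge4$ be even. If $4\mid n$, let $G$ be a finitely presented group with torsion. Otherwise, let $G$ be a finite group with an element not conjugate to its inverse. Then $\Pos^{\spin}_n(B(G\times\Z))$ is infinite.
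\end{theorem}

The examples are products of a circle with lens spaces or lens space bundles. One would like to know what else these groups contain. This is a question about \emph{arbitrary} psc metrics, and we know of no earlier upper bound for the groups $R^{\spin}_n(B\Gamma)$ with $n\geq5$. Our main result says that, for finite solvable $G$, everything else comes from the trivial group.

\begin{theorem}\label{theo:main}
Let $G$ be a finite group, $r\ge0$ and $\Gamma=G\times\Z^r$. There is a graded $\Bbbk$-subspace $\cL(\Gamma)\subset\cR(B\Gamma)$, constructed from closed manifolds and null bordisms of lens spaces, with the following properties.
\begin{enumerate}
\item The map $\Ind\colon\cL(\Gamma)\to KO_*(C^*\Gamma)\otimes\Q$ is an isomorphism.
\item For every $X$, the Cartesian product
\[
\cR(X)\otimes_\Bbbk\cL(\Gamma)\longrightarrow\cR(X\times B\Gamma)
\]
is injective. If $G$ is solvable, it is an isomorphism.
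\item $\Ind(a\times y)=\Ind(a)\Ind(y)$ for $a\in\cR(\pt)$ and $y\in\cL(\Gamma)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:stolz}
If $G$ is finite and solvable and $\Gamma=G\times\Z^r$, then
\[
\ker\bigl(\Ind|_{\cR(B\Gamma)}\bigr)\cong\ker\bigl(\Ind|_{\cR(\pt)}\bigr)\otimes_\Bbbk\bigl(KO_*(C^*\Gamma)\otimes\Q\bigr).
\]
The rational Stolz conjecture holds for $\Gamma$ if and only if it holds for the trivial group.
\end{corollary}

This covers all finitely generated abelian groups, all finite $p$-groups and, by the Feit--Thompson theorem, all groups of odd order. The next two results are predicted by Stolz' conjecture, and we prove them unconditionally. Call two psc metrics on $M$ \emph{rationally stably concordant} if the associated cycle vanishes in $\cR(B\pi_1M)$.

\begin{theorem}\label{theo:artin}
Let $\hat X\to X$ be a Galois covering with finite solvable group $G$. As $C$ runs through the cyclic subgroups of $G$, the transfer $\cR(X)\to\bigoplus_C\cR(\hat X/C)$ is injective and the projection $\bigoplus_C\cR(\hat X/C)\to\cR(X)$ is surjective.

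In particular, if $\hat M\to M$ is such a covering of connected closed spin manifolds, then two psc metrics on $M$ are rationally stably concordant if and only if their lifts to all $\hat M/C$ are.
\end{theorem}

\begin{theorem}\label{theo:forms}
Let $G$ be finite. Let $M_0,M_1$ be disjoint unions of round spin spherical space forms of the same odd dimension $\ge3$, with maps to $BG$. Suppose that each component has solvable fundamental group which injects into $G$. Then $[M_0]=[M_1]$ in $\Pos^{\spin}_*(BG)[\kappa^{-1}]\otimes\Q$ if and only if $M_0$ and $M_1$ have the same $\rho$-invariants.
\end{theorem}

The main point is a relation which holds for every psc metric. The class in Stolz' group of a bundle of small flat tori over a given cycle depends only on the linear part of its holonomy. We can therefore compare a linear action on a torus, which has fixed points, with an affine one, which has none. The rest of the argument is algebra with fixed point data.

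We do not decide the conjecture for the trivial group, and we say nothing about torsion. The case of non-solvable groups also remains open, compare Remark \ref{rem:perfect}.

\section{Products and fixed point data}

We use three standard facts. The class of a cycle depends only on the isotopy class of its psc metric. If the metric extends as a psc metric over a part of $W$ which is a bordism from $\partial W$ to a hypersurface, then this part may be deleted. Finally, psc metrics survive surgeries of codimension $\ge3$ and extend over their traces \cite{GL,Gajer}.

Let $H$ be a finite group acting on $X$. A \emph{spin $H$-manifold} comes with a lift of the action to the spin structure. We write
\[
\cR^H(X):=\cR(EH\times_HX),\qquad \cR^H:=\cR^H(\pt).
\]
The cycles are compact free spin $H$-manifolds with an equivariant map to $X$ and an invariant psc metric on the boundary. Restriction and induction make $H\mapsto\cR^H(X)$ a Mackey functor. One can also divide by a normal subgroup which acts trivially on $X$. In particular, for a trivial action we have the quotient map $\epsilon\colon\cR^H(X)\to\cR(X)$.

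Let $\Omega^H$ be the bordism ring of closed spin $H$-manifolds with arbitrary isotropy, tensored with $\Q$. It acts on $\cR^H(X)$ by $Z\cdot W=Z\times W$, with the diagonal action and a large invariant metric on $Z$. If $Z$ has an invariant psc metric, then it acts as zero. Indeed, we can then shrink $Z$ through psc metrics on $Z\times\partial W$ until the metric extends over $Z\times W$.

We also need the product of two cycles $(W,g)$ and $(W',g')$, with boundaries $M$ and $M'$. Extend $g,g'$ to arbitrary metrics $\bar g,\bar g'$ on $W,W'$ and write
\[
\partial(W\times W')=(W\times M')\cup(M\times M'\times[0,l])\cup(M\times W').
\]
On the three pieces use the metrics
\[
\bar g+\delta g',\qquad a(s/l)\,g+b(s/l)\,g'+ds^2,\qquad \delta g+\bar g',
\]
where $(a,b)$ is a path in $(0,\infty)^2$ from $(1,\delta)$ to $(\delta,1)$, constant near its ends. This is psc if $\delta$ is small and then $l$ is large. Compact families of choices can be treated simultaneously, so the isotopy class is well defined. Replacing $W$ by a bordism of cycles and $M$ by its side boundary, the same formulas give a bordism of the products. The construction is symmetric, so we obtain
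\[
\times\colon\cR^H(X)\otimes_\Bbbk\cR^{H'}\longrightarrow\cR^{H\times H'}(X).
\]
It commutes with restrictions, inductions and quotients. It also commutes with multiplying either factor by a closed equivariant manifold $Z$, since the two resulting metrics differ by a rescaling of the large factor $Z$.

The rational Burnside ring acts through $0$-dimensional manifolds. Let $e_H$ be its idempotent whose mark (number of fixed points) is $1$ at $H$ and $0$ at all proper subgroups. Put
\[
\bR^H(X):=e_H\cR^H(X),\qquad\bO^H:=e_H\Omega^H .
\]
Thus $\bR^H(X)$ consists of the classes which restrict to zero on every proper subgroup. As for any rational Mackey functor \cite[Appendix A]{GM}, the maps $e_H\res_H$ give an isomorphism
\begin{equation}\label{eq:mackey}
\cR^G(X)\cong\bigoplus_{(H)}\bR^H(X)^{N_GH},
\end{equation}
where the sum is over conjugacy classes of subgroups. The summand for $H$ is the image of $\bR^H(X)$ under induction.

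\begin{lemma}\label{lem:fixed}
Passing to the normal bundle of the $H$-fixed set identifies $\bO^H$ with the rational bordism ring of $H$-vector bundles $\nu$ over closed manifolds with trivial action, with $\nu^H=0$ and with an equivariant spin structure on the total space.
\end{lemma}

\begin{proof}
This is well known. The latter ring is the relative term in the Conner--Floyd sequence \cite{CF} for the family of proper subgroups, and $e_H$ acts on it as the identity. The bordism group of that family is the equivariant bordism of a complex with cells of type $H/K$, $K\ne H$. It is annihilated by $e_H$, because $\res_Ke_H=0$.
\end{proof}

In particular, a spin representation $V$ with $V^H=0$ defines an element $\tau_V\in\bO^H$, and $\tau_{V\oplus V'}=\tau_V\tau_{V'}$. By a \emph{character} we mean a homomorphism to $S^1\subset Sp(1)$. For characters $\chi,\omega$ let $H$ act on $\HH$ by $q\mapsto\omega q\chi^{-1}$. This is a spin representation via $Sp(1)\times Sp(1)=Spin(4)$, isomorphic as a real representation to $\C_{\omega/\chi}\oplus\C_{\omega\chi}$. If $\omega\ne\chi^{\pm1}$, we denote its class in $\bO^H$ by $s_{\chi,\omega}$. Quaternionic conjugation reverses the orientation, so $s_{\omega,\chi}=-s_{\chi,\omega}$. For $\chi=1$ we call the representation $\HH_\omega$ and its class $t_\omega:=s_{1,\omega}$.

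Let $I_H\subset\bO^H$ be the ideal generated by the manifolds with an invariant psc metric. It acts as zero on $\bR^H(X)$. As in \cite{KS}, the relations we need come from $\HH P^2$.

\begin{lemma}\label{lem:HP2}
Let $\chi,\omega$ be non-trivial characters of $H$. In $\bO^H/I_H$:
\begin{enumerate}
\item If $\omega\ne\chi^{\pm1}$, then $t_\chi t_\omega=s_{\chi,\omega}(t_\chi-t_\omega)$.
\item If $\chi\omega\ne1$, then $t_{\chi\omega}$ divides $(t_\chi t_\omega)^2$. Consequently, $t_{\chi^a}$ divides a power of $t_\chi$ whenever $\chi^a\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The psc manifold $\HH P^2=P(\HH\oplus\HH_\chi\oplus\HH_\omega)$ is a spin $H$-manifold via $H\to Sp(3)$. In (1) the fixed points are the three coordinate points. They are permuted by the connected group $Sp(3)$, so the three standard charts induce the same orientation. Hence
\[
0=s_{1,\chi}s_{1,\omega}+s_{\chi,1}s_{\chi,\omega}+s_{\omega,1}s_{\omega,\chi}=t_\chi t_\omega-s_{\chi,\omega}(t_\chi-t_\omega).
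\]

In (2) the first coordinate point contributes $t_\chi t_\omega$. The other fixed points lie in $P(\HH_\chi\oplus\HH_\omega)$, which is the unit sphere of $\R\oplus\C_{\omega/\chi}\oplus\C_{\omega\chi}$. They even lie in the unit sphere of $\R\oplus\C_{\omega/\chi}$. So their normal bundle $\nu$ has a trivial summand with fibre $\C_{\omega\chi}$, and $\nu\times\nu$ has a trivial summand with fibre $\HH_{\omega\chi}$. Its complement inherits an equivariant spin structure on the total space. Thus $t_{\chi\omega}$ divides $[\nu]^2=(t_\chi t_\omega)^2$. The last statement follows by induction on $a$.
\end{proof}

\section{Torus bundles}

The following lemma is a form of the fact, due to Stolz, that $R^{\spin}_*(X)$ depends only on the fundamental group, compare \cite{Stolz,SZ}. We include the short proof.

\begin{lemma}\label{lem:lifts}
Let $p\colon Y\to B$ be a fibration with simply connected fibre. Let $W$ be a compact spin manifold of dimension $n\ge3$ with a psc metric $g$ on its boundary, and let $f_0,f_1\colon W\to Y$ satisfy $pf_0=pf_1$. Then $[W,f_0,g]=[W,f_1,g]$ in $R^{\spin}_n(Y)$.
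\end{lemma}

\begin{proof}
Choose a handle decomposition of $W$ ordered by index. Seen from $\partial W$, the handles of index $\ge3$ form the trace of surgeries of codimension $\ge3$. We extend $g$ over them and delete them. So we may assume that $W$ is obtained from a $1$-handlebody $W_1$ by attaching $2$-handles.

Since the fibre is simply connected, $f_0$ and $f_1$ are homotopic on $W_1$. For each $2$-handle $D^2\times D^{n-2}$ choose a ball $D^3$ in the interior of $D^2\times[0,1]$, and remove $\mathring D^3\times D^{n-2}$ from $W\times[0,1]$. The result retracts onto $W\times\{0,1\}\cup W_1\times[0,1]$, so it maps to $Y$, extending $f_0$ and $f_1$. Its side boundary arises from $\partial W\times[0,1]$ by surgeries on interior copies of $S^{n-3}\times D^3$. These have codimension $3$, so the side boundary has a psc metric equal to $g+dt^2$ near its ends.
\end{proof}

Let $T$ be a flat torus of dimension $d$, and let a finite group $Q$ act on it by isometric automorphisms. Fix a spin lift of the representation of $Q$ on the Lie algebra of $T$. Then $T$ is a spin manifold with an action of $K:=T\rtimes Q$. Given a cycle $(W,f,g)$ over $X$ and a principal $K$-bundle $P\to W$, form the spin manifold $P\times_KT\to W\to X$. Choose a connection, and give the boundary the submersion metric over $g$ with fibres scaled by $\delta$. By O'Neill's formula its scalar curvature is $\scal_g-O(\delta^2)$. For small $\delta$ we get a psc metric whose isotopy class is independent of the choices.

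\begin{proposition}\label{prop:torus}
If $\dim W=n\ge3$, then the class $[P\times_KT]\in R^{\spin}_{n+d}(X)$ depends only on $(W,f,g)$ and on the isomorphism class of the $Q$-bundle $P/T$.
\end{proposition}

\begin{proof}
The construction applies also to bordisms. It therefore defines a homomorphism $R^{\spin}_n(X\times BK)\to R^{\spin}_{n+d}(X)$. Apply Lemma \ref{lem:lifts} to the fibration $X\times BK\to X\times BQ$, whose fibre $BT$ is simply connected.
\end{proof}

We draw two conclusions. For a cyclic group $Q\neq1$ put
\[
T_Q:=\ker\bigl((\R/\Z)[Q]\xrightarrow{\ \sum\ }\R/\Z\bigr).
\]
This is a torus with a linear action of $Q$, and its fixed subgroup is cyclic of order $|Q|$.

\begin{corollary}\label{cor:affine}
Let $0\ne A\subset T_Q$ be a finite $Q$-invariant subgroup, and let $H\to A\rtimes Q$ be surjective. Then $\prod_\chi t_\chi$ annihilates $\bR^H(X)$, where $\chi$ runs through the non-trivial characters of $Q$, pulled back to $H$.
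\end{corollary}

\begin{proof}
Let $T=(T_Q)^4$ with an invariant flat metric. Its Lie algebra is $\bigoplus_{\chi\neq1}\HH_\chi$, which provides the spin lift. Embed $A$ diagonally. Then $H$ acts on $T$ in two ways: linearly through $Q$, and affinely through $A\rtimes Q$. Multiplication of a cycle by either $H$-manifold is the above construction for a flat $K$-bundle, and the two $Q$-bundles agree. By Proposition \ref{prop:torus}, the two $H$-manifolds act in the same way on $\cR^H(X)$.

The affine action has no fixed point, since $A$ acts freely. The linear action has $|Q|^4$ fixed points. They have the same spin representation as tangent space, because translation by a fixed point is an equivariant spin diffeomorphism. Now apply Lemma \ref{lem:fixed}.
\end{proof}

Let $C_d\subset S^1$ be the group of $d$-th roots of unity.

\begin{corollary}\label{cor:lens}
Let $j,d\ge1$. Give $S^{4j-1}/C_d$ the round metric and the spin structure induced by the spin lift of the Hopf action of $S^1$. Then its class in $\Pos^{\spin}_{4j-1}(\pt)$ is torsion.
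\end{corollary}

\begin{proof}
In degrees $\equiv2\pmod4$, the $\Omega^{\spin}_*\otimes\Q$-module $\Omega^{\spin}_*(BS^1)\otimes\Q$ is generated by the classes $[\C P^{2i-1},\mathcal O(1)]$. So there is a compact spin manifold $W$ with a line bundle whose boundary consists of $m>0$ copies of $(\C P^{2j-1},\mathcal O(d))$ and of manifolds $A_i\times(\C P^{2i-1},\mathcal O(1))$. Give $\partial W$ the Fubini--Study metrics, with large metrics on the $A_i$.

By Proposition \ref{prop:torus} with $K=S^1$, the circle bundle over $W$ represents the same class as $W\times S^1$. This class has order at most $2$. Up to orientation, its boundary consists of $m$ copies of $S^{4j-1}/C_d$ and of the manifolds $A_i\times S^{4i-1}$, with Berger metrics. These are isotopic through psc metrics to the round ones. Finally, $A_i\times S^{4i-1}$ bounds the psc manifold $A_i\times D^{4i}$.
\end{proof}

\section{Secondary higher index}

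For a finite group $H$, the index $\Ind\colon\cR^H\to KO_*(\R H)\otimes\Q$ is the equivariant index of the Dirac operator, with a cylindrical end attached. After complexification it is determined by its character. It commutes with restriction and induction. Multiplication by a closed manifold $Z$ multiplies it by the equivariant index of $Z$, and $\Ind(\epsilon x)$ is the average of the character of $\Ind(x)$. By Artin's theorem, $e_HKO_*(\R H)\otimes\Q$ vanishes unless $H$ is cyclic. For $H=C_N$ it has dimension $\varphi(N)$ over $\Bbbk$, and its characters are supported on the generators.

In view of \eqref{eq:mackey}, we have to show that $\bR^H(X)$ follows the same pattern. We proceed as follows.
\begin{enumerate}
\item We compute the products and quotients of null bordisms of lens spaces.
\item We multiply an arbitrary class by such a null bordism and apply Corollary \ref{cor:affine}. This shows that all $t_\chi$ act invertibly.
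\item If $H$ is solvable and not cyclic, a product of elements $t_\chi$ also acts as zero, so $\bR^H(X)=0$.
\item If $H$ is cyclic, the $t_\chi$ generate a real cyclotomic field, and Galois descent computes $\bR^H(X)$.
\end{enumerate}

Let $C=C_N$ with $N\ge2$, and let $\psi\colon C\to S^1$ be the inclusion. Call a spin representation $V$ of $C$ \emph{free} if $\dim V\ge4$ and $C$ acts freely on the unit sphere $S(V)$. The group $\Omega^{\spin}_*(BC)\otimes\Q$ is induced from the trivial subgroup, so $e_C$ annihilates it. By \eqref{eq:stolz}, there is a unique $\ell_V\in e_CR^{\spin}_*(BC)\otimes\Q$ with
\[
\partial\ell_V=e_C[S(V)/C].
\]
We write $\ell_j$ for $\ell_V$ if $V=(\HH_\psi)^j$. This is the sum of $2j$ copies of $\C_\psi$, with the spin lift coming from $S^1$.

\begin{lemma}\label{lem:ell}
\begin{enumerate}
\item $\tau_V\ell_{V'}=\ell_{V\oplus V'}$ for free $V$ and $V'$. In particular, $\ell_j=t_\psi^{j-1}\ell_1$.
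\item The element $\epsilon(\ell_j)\in\cR(\pt)$ is a non-zero rational multiple of $\kappa^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a free spin $C$-manifold $W$ which bounds $k>0$ copies of $S(V)$. Then $Z=kD(V)\cup-W$ is closed, and $e_C[Z]=k\tau_V$. The manifold $Z\times D(V')$ has an invariant psc metric, with $Z$ large and a torpedo metric on the disc. The action is free except for $k$ fixed points with tangent space $V\oplus V'$. The Gromov--Lawson construction opens these points to round cylindrical ends, and it is equivariant, compare \cite{BB,Hanke}. Dividing by $C$, we get a psc bordism from $(Z\times S(V'))/C$ to $k$ copies of $S(V\oplus V')/C$. Multiply by $e_C$.

(2) The element $\partial\epsilon(\ell_j)$ is a rational combination of the lens spaces $S^{4j-1}/C_d$ with $d\mid N$. It vanishes by Corollary \ref{cor:lens}. So $\epsilon(\ell_j)$ comes from a closed manifold and lies in $\Q\kappa^j$. For $V=(\HH_\psi)^j$, the equivariant indices of $W$ and $Z$ agree up to sign, since the discs carry psc metrics. By the Atiyah--Bott formula \cite{AB}, the character of $\Ind(\ell_j)$ at a generator $\zeta\in C$ is $\pm(\zeta-2+\zeta^{-1})^{-j}$, with a sign independent of $\zeta$. This is the computation used in \cite{BG,PSZ}. These real numbers all have the same sign, and the character vanishes at the other elements. So its average is not zero.
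\end{proof}

For a homomorphism $\phi\colon H\to C$ let $L_\phi\subset H\times C$ be its graph. It is a normal subgroup of index $N$, and we identify it with $H$. For $x\in\cR^H(X)$ and $y\in\cR^C$ put
\[
x*_\phi y:=\res_{L_\phi}(x\times y)\in\cR^H(X).
\]
This is $\Omega^H$-linear in $x$, and $x*_\phi(Z\cdot y)=\phi^*Z\cdot(x*_\phi y)$ for $Z\in\Omega^C$.

\begin{proposition}\label{prop:invertible}
Let $H$ be any finite group, and let $\chi\colon H\to C=C_N$ be a surjective character, $N\geq2$. Let $\Phi$ be the set of surjections $H\to C$ which are powers of $\chi$. For all sufficiently large $j$ and all $x\in\bR^H(X)$,
\begin{equation}\label{eq:graphs}
x\times\ell_j=\frac1N\sum_{\phi\in\Phi}\operatorname{ind}_{L_\phi}^{H\times C}(x*_\phi\ell_j).
\end{equation}
Moreover, $t_\chi$ acts invertibly on $\bR^H(X)$.
\end{proposition}

\begin{proof}
We determine the subgroups $L\subset H\times C$ for which $e_L\res_L(x\times\ell_j)$ can be non-zero. Both $x$ and $\ell_j$ restrict to zero on proper subgroups. So $L$ must surject onto $H$ and onto $C$. Then $\chi$ and $\psi$ pull back to characters of $L$ of order $N$. If these generate the same group, then $L=L_\phi$ for some $\phi\in\Phi$.

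Otherwise they generate a non-cyclic group. For some prime $p\mid N$, its $p$-torsion subgroup has order $p^2$ and contains $\psi^{N/p}$. Thus there is a surjection $L\to C_p\times C_p$ with second component $\psi^{N/p}$. Apply Corollary \ref{cor:affine} with $Q=C_p$ and with $A$ the fixed subgroup of $T_Q$. It shows that $\prod_{a=1}^{p-1}t_{\psi^{aN/p}}$ annihilates $\bR^L(X)$. By Lemma \ref{lem:HP2}(2), so does a power of $t_\psi$. For large $j$ we conclude that
\[
e_L\res_L(x\times\ell_j)=t_\psi^{j-1}\,e_L\res_L(x\times\ell_1)=0 .
\]

The element $\frac1N\sum_{\phi\in\Phi}[(H\times C)/L_\phi]$ of the Burnside ring has mark $1$ at every $L_\phi$. By \eqref{eq:mackey} it therefore fixes $x\times\ell_j$. This is \eqref{eq:graphs}.

Now use \eqref{eq:graphs} with $j+k$ in place of $j$, and divide by the action of $C$. We obtain
\[
x\times\epsilon(\ell_{j+k})=\frac1N\sum_{\phi\in\Phi}t_\phi^k\,(x*_\phi\ell_j).
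\]
The character $\chi$ is a power of each $\phi\in\Phi$. For large $k$, Lemma \ref{lem:HP2}(2) thus gives $Z_\phi\in\bO^H$ with $t_\phi^k=t_\chi Z_\phi$ modulo $I_H$. The operator $D(x):=\frac1N\sum_\phi Z_\phi\,(x*_\phi\ell_j)$ on $\bR^H(X)$ commutes with $t_\chi$. The composition $t_\chi D$ is multiplication by $\epsilon(\ell_{j+k})$, which is a unit of $\Bbbk$ by Lemma \ref{lem:ell}(2).
\end{proof}

\subsection{Case $H$ solvable and not cyclic}

\begin{proposition}\label{prop:noncyclic}
If $H$ is solvable and not cyclic, then $\bR^H(X)=0$ for every $H$-space $X$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:affine} and Proposition \ref{prop:invertible}, it suffices to find a quotient $A\rtimes Q$ of $H$ as in that corollary. Let $H'$ be the commutator subgroup. If $H/H'$ is not cyclic, then $H$ surjects onto some $C_p\times C_p$, which is of this form.

Otherwise $Q:=H/H'$ is cyclic and non-trivial, and $H'\ne1$. Choose a normal subgroup $J$ of $H$ which is maximal among those properly contained in $H'$. Since $H$ is solvable, $A:=H'/J$ is a simple $\mathbb F_p[Q]$-module for some prime $p$. It is not the trivial module, as $H/J$ would then be abelian. So $A^Q=0$, hence $H^2(Q;A)=0$ and $H/J\cong A\rtimes Q$. Every simple module embeds in $\mathbb F_p[Q]$. As $A$ has no trivial quotient, its image lies in the augmentation ideal, which is the $p$-torsion subgroup of $T_Q$.
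\end{proof}

\subsection{Case $H$ cyclic}

Let $C=C_N$ with $N\ge2$ act trivially on $X$, and put $U:=\Aut(C)=(\Z/N)^\times$. Write $t_a:=t_{\psi^a}$ and $s_{a,b}:=s_{\psi^a,\psi^b}$. By Proposition \ref{prop:invertible}, $\bR^C(X)$ is a module over
\[
\Lambda:=(\bO^C/I_C)[t_1^{-1},\dots,t_{N-1}^{-1}],
\]
and $U$ acts on it semilinearly. The ring $\Lambda$ is not zero, since $\ell_1\ne0$.

Let $a_1,\dots,a_m$ be integers with even sum, none of them divisible by $N$. The representation of $S^1$ on $\C^m$ with these weights has a unique spin lift. Write $[a_1,\dots,a_m]\in\Lambda$ for the class $\tau_V$ of its restriction to $C$. This symbol is symmetric, multiplicative under concatenation, and odd in each entry. We have
\[
s_{a,b}=[b-a,b+a],\qquad t_a=[a,a].
\]
Every $\tau_V$ is such a symbol, because an element of order dividing $N$ in a maximal torus of $Spin(V)$ is the image of $e^{2\pi i/N}$ under a homomorphism from $S^1$. The square of a symbol is a product of elements $t_a$, so all symbols are invertible in $\Lambda$. For $N\ge3$ put $\sigma:=[2]$.

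\begin{lemma}\label{lem:field}
There are a subfield $F\cong\Q(\cos(2\pi/N))$ of $\Lambda$ in degree $0$ and a $U$-invariant unit $\mu\in\Lambda$ of degree $-4$ with the following properties.
\begin{enumerate}
\item The group $U/\pm1$ acts on $F$ as its Galois group, and $t_1\mu\in F$ corresponds to $(2\cos(2\pi/N)-2)^{-1}$.
\item The graded field $S:=F[\sigma^{\pm1}]$, or $S:=\Q[\mu^{\pm1}]$ if $N=2$, contains $\mu$ and all $\tau_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y_a:=t_a^{-1}$, and $Y_a:=0$ if $N\mid a$. Then $Y_{-a}=Y_a$, and Lemma \ref{lem:HP2}(1) gives
\begin{equation}\label{eq:s}
s_{a,b}^{-1}=Y_b-Y_a
\end{equation}
whenever $s_{a,b}$ is defined. Every symbol is a product of elements $s_{a,b}$ and $[2a]$. For $N=2$ the latter do not occur, and we take $\mu:=-Y_1/4$.

Let $N\ge3$. From $s_{1,a}^2=t_{a-1}t_{a+1}$ we get
\begin{equation}\label{eq:rec}
Y_{a+1}Y_{a-1}=(Y_a-Y_1)^2\qquad(2\le a\le N-2).
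\end{equation}
Put $c:=Y_2/Y_1$, and adjoin to $\Lambda$ an element $z$ with $z+2+z^{-1}=c$. This is a free extension of rank two. Write $(a)_z:=1+z+\dots+z^{a-1}$ and $q_a:=z^{1-a}(a)_z^2$. Then $q_1=1$, $q_2=c$ and
\[
q_a-1=z^{1-a}(a+1)_z(a-1)_z .
\]
So the $q_a$ also satisfy \eqref{eq:rec}. By induction $Y_a=q_aY_1$ for $1\le a\le N-1$, and in particular $(a)_z$ is invertible for these $a$.

The equation $Y_{N-1}=Y_1$ now reads $(N)_z(N-2)_z=0$. Hence $(N)_z=0$. The $d$-th cyclotomic polynomial in $z$ divides $(d)_z$, so it is invertible for $1<d<N$. Therefore $z$ is a root of the $N$-th cyclotomic polynomial, and $F:=\Q[c]$ is a copy of $\Q(\cos(2\pi/N))$. With $\mu:=Y_1/(c-4)$ we have
\[
Y_a=\mu\,(z^a-2+z^{-a})\qquad\text{for all }a .
\]
The automorphism $a\in U$ sends $Y_b$ to $Y_{ab}$. So it sends $c$ to $z^a+2+z^{-a}$, and it fixes $\mu$. This proves (1).

Since $\sigma^2=t_2$, the graded field $S$ contains $\mu$. By \eqref{eq:s} it contains all $s_{a,b}$, and therefore also $[2a]=s_{1-a,1+a}\,\sigma^{-1}$. This proves (2).
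\end{proof}

By Lemma \ref{lem:ell}(1), the element
\[
\one:=\tau_V^{-1}\ell_V\in\bR^C
\]
does not depend on the free representation $V$. In particular it is $U$-invariant. We define $\bL(C):=S\cdot\one$. It contains every $\ell_V$.

\begin{proposition}\label{prop:cyclic}
The space $\bL(C)$ is a $U$-invariant $\Bbbk$-subspace of $\bR^C$, and:
\begin{enumerate}
\item $\Ind\colon\bL(C)\to e_CKO_*(\R C)\otimes\Q$ is an isomorphism.
\item The product $\cR(X)\otimes_\Bbbk\bL(C)\to\bR^C(X)$ is an isomorphism.
\item $\Ind(a\times y)=\Ind(a)\Ind(y)$ for $a\in\cR(\pt)$ and $y\in\bL(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $u_j:=\sum_{\alpha\in U}\alpha(\ell_j)$. Since $\ell_j=t_1^j\one$, Lemma \ref{lem:field}(1) gives
\[
u_j=r_j\,\mu^{-j}\one,\qquad r_j=\sum_{\zeta}(\zeta-2+\zeta^{-1})^{-j}\in\Q^\times,
\]
where $\zeta$ runs through the generators of $C$. The map $\epsilon$ is $U$-invariant, so $\epsilon(u_j)\in\Q^\times\kappa^j$ by Lemma \ref{lem:ell}(2).

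We first compute the invariants of $\cN:=\bR^C(X)$. Let $x\in\cN^U$ and let $j$ be large. Apply \eqref{eq:graphs} with $H=C$, and average over the action of $U$ on the second factor. As $x$ and $u_j$ are invariant, all classes $x*_\phi u_j$ are equal to one $U$-invariant class $w\in\cN$, and
\[
x\times u_j=\frac1N\sum_{\phi\in U}\operatorname{ind}_{L_\phi}^{C\times C}w .
\]
Each $L_\phi$ projects isomorphically to both factors of $C\times C$. Dividing by either factor therefore gives the same class $\frac{|U|}Nw$. Thus
\[
x\times\epsilon(u_j)=\epsilon(x)\times u_j .
\]
Conversely, $\epsilon(a\times u_j)=a\times\epsilon(u_j)$ for $a\in\cR(X)$. Since $\epsilon(u_j)$ is a unit of $\Bbbk$, the map $\epsilon\colon\cN^U\to\cR(X)$ is an isomorphism, and so is $a\mapsto a\times u_j$. As $\mu$ is an invariant unit, we conclude that
\begin{equation}\label{eq:inv}
\cR(X)\longrightarrow\cN^U,\quad a\mapsto a\times\one,\qquad\text{is an isomorphism.}
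\end{equation}

For $X=\pt$, the injectivity of $\epsilon$ on invariants shows that $u_2\in\Q^\times\kappa u_1$. Hence $\mu^{-1}\one\in\Q^\times\kappa\one$. It follows that $\bL(C)$ is a $\Bbbk$-subspace and that $\bL(C)=\Bbbk[t_1,\sigma]\,u_1$. A $\Bbbk$-basis is given by the elements $b\one$, where $b$ runs through a $\Q$-basis of $F\oplus F\sigma$. Here and below, $\sigma$ is omitted if $N=2$. In particular $\dim_\Bbbk\bL(C)=\varphi(N)$.

(1) The kernel of $\Ind$ on $\bL(C)$ is graded and stable under $\Bbbk[t_1,\sigma]$, hence under the graded field $S$. It does not contain $\ell_1$, so it is zero. The dimensions of the two sides agree.

(2) Let $\iota=-1\in U$. It acts trivially on $F$, and $\iota(\sigma)=[-2]=-\sigma$. Therefore $\cN=\cN^\iota\oplus\sigma\cN^\iota$. By Galois descent, $\cN^\iota=F\otimes_\Q\cN^U$. So $\cN=\bigoplus_bb\,\cN^U$, with $b$ as above. Combine this with \eqref{eq:inv} and with $b(a\times\one)=a\times b\one$.

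(3) The formula is clear for $a\in\Bbbk$, so we may assume $\Ind(a)=0$. It is compatible with multiplying $y$ by closed manifolds, so we may assume $y=u_1$. The character of $\Ind(a\times u_1)$ is supported on the generators of $C$, and it is constant there by $U$-invariance. Its average is $\Ind(a\times\epsilon(u_1))=0$. So it vanishes.
\end{proof}

\section{Positive scalar curvature bordism}

To treat the factor $\Z^r$ we need a splitting along the circle. The usual tool for this is the minimal hypersurface method of Schoen and Yau. After stabilization, there is an elementary substitute. Give $S^1=\R/\Z$ the bounding spin structure.

\begin{proposition}\label{prop:circle}
For every $X$, the map $\cR(X)\oplus\cR(X)\to\cR(X\times S^1)$ given by $(a,b)\mapsto a+b\times S^1$ is an isomorphism.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.4]{HSS} there is a closed spin manifold $E$ with $\hat A(E)\ne0$ and a smooth fibre bundle $s\colon E\to S^1$. Multiplication by $E$ is invertible on the groups $\cR(-)$.

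Let $(V,g)$ be a compact psc manifold and $f\colon V\to S^1$ smooth, constant in the collar direction. Choose a large metric $g_E$ on $E$. We claim that for large $k\in\mathbb N$ the map
\[
t:=f+ks\colon V\times E\to S^1
\]
is a submersion with psc fibres, and that $g+g_E+\lambda\,dt^2$ is psc for all $\lambda\ge0$. To see this, let $\gamma$ be a metric and $\theta$ a closed nowhere vanishing $1$-form. The function $\scal(\gamma+\lambda\theta^2)$ extends continuously to $\lambda=\infty$, where it is the scalar curvature of the leaves of $\theta$. It depends continuously on $(\lambda,\theta)\in[0,\infty]\times C^\infty$. For $\gamma=g+g_E$ and $\theta=ds$ it is positive once $g_E$ has been scaled up. As $dt/k\to ds$, the claim follows.

\emph{Surjectivity.} Let $x=[W,(h,f),g]$. Since $4\mid\dim E$, the classes $[E,ks]$ and $[E,0]$ agree in $\Omega^{\spin}_*(S^1)\otimes\Q$. So $x\times E$ is represented by $P:=W\times E$ with the map $(h,t)$. Apply the claim to $V=\partial W$, and put $P_0:=t^{-1}(0)$. Write the metric on $\partial P$ locally as $\gamma_t+v^2dt^2$, where the $\gamma_t$ are psc. If $\lambda$ is large, we can deform $v$ to the constant $\sqrt\lambda$ and make $\gamma_t$ constant near $t=0$, through psc metrics. So $\partial P_0$ has a product neighbourhood, which we may take as long as we like.

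Homotope $t$ to be constant outside the corresponding neighbourhood of $P_0$, and $h$ to be constant in the normal direction. The connected sum of the normal interval with a circle, multiplied by $P_0$, gives a bordism from $(P,(h,0))\sqcup(P_0\times S^1,h\times\mathrm{id})$ to $(P,(h,t))$. The new part of its side boundary is the product of $\partial P_0$ with a surface, which is psc if the surface is large. Thus $x\times E=[P,h]+[P_0,h]\times S^1$.

\emph{Injectivity.} Suppose $a+b\times S^1=0$. Projecting to $X$ gives $a=0$. After multiplying by an integer and a power of $\kappa$, the cycle $b\times S^1$ has a null bordism $\mathcal W$ over $X\times S^1$. Apply the claim to its side boundary $V$. For large $k$, the hypersurface $t^{-1}(0)\subset\mathcal W\times E$ is then a null bordism over $X$ of the product of $b$ with the graph of $-ks$ in $S^1\times E$. This graph is a copy of $E$, so $b=0$.
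\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} and Corollary \ref{cor:stolz}]
Put $\bL(C_1):=\Bbbk\subset\cR(\pt)$. Let $\cL(G)\subset\cR^G$ be the sum of the images of $\bL(C)$ under induction from the cyclic subgroups $C$. Under \eqref{eq:mackey},
\[
\cL(G)=\bigoplus_{(C)\text{ cyclic}}\bL(C)^{N_GC}.
\]
The index and the product respect these decompositions. By Proposition \ref{prop:cyclic}, statements (1) and (3) hold for $r=0$, and the product maps $\cR(X)\otimes_\Bbbk\cL(G)$ isomorphically onto the part of \eqref{eq:mackey} which belongs to the cyclic subgroups. If $G$ is solvable, the other summands vanish by Proposition \ref{prop:noncyclic}.

For $r>0$ let $\cL(\Gamma)$ be spanned by the products of $\cL(G)$ with the coordinate subtori of $T^r=B\Z^r$. Statement (2) follows by applying Proposition \ref{prop:circle} $r$ times. Statements (1) and (3) follow from the K\"unneth splitting of $KO_*(C^*\Gamma)$ and the compatibility of the index with products with $S^1$, as in \cite[Section 2]{PSZ}.

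For solvable $G$, the theorem identifies the index on $\cR(B\Gamma)$ with the tensor product of $\Ind\colon\cR(\pt)\to\Bbbk$ and an isomorphism. This gives the corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:artin}]
We have $\cR^H(\hat X)=\cR(\hat X/H)$. By Proposition \ref{prop:noncyclic}, only cyclic subgroups contribute to \eqref{eq:mackey}. This proves the first statement. For the second take $X=B\pi_1M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:forms}]
The $\rho$-invariants are invariant under psc bordism and multiplicative under products with $\kappa$, which gives one direction.

For the other, let $S(V)/G'$ be a component of $M_0$ or $M_1$. Rationally it is the boundary of a class $y\in\cR^{G'}$. Consider the components of $y$ in \eqref{eq:mackey}. They vanish at the non-cyclic subgroups, by Proposition \ref{prop:noncyclic}. At a cyclic subgroup $C\ne1$ the component is $\ell_{V|_C}$. At the trivial subgroup it is a null bordism of the round sphere, so it lies in $\Bbbk$. Hence $y\in\cL(G')$, and its image under induction lies in $\cL(G)$.

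It follows that $[M_0]-[M_1]=\partial x$ for some $x\in\cL(G)$. By the equivariant Atiyah--Patodi--Singer theorem, the values of the character of $\Ind(x)$ away from the identity are the differences of the delocalized $\rho$-invariants, up to a universal factor. If these vanish, then $\Ind(x)$ is a multiple of the regular representation. By Theorem \ref{theo:main}(1), $x$ is then a rational multiple of the class of a closed manifold, up to a power of $\kappa$. So $\partial x=0$.
\end{proof}

\begin{remark}\label{rem:perfect}
For an arbitrary finite group $G$, the cokernel of the product in Theorem \ref{theo:main}(2) for $r=0$ is the sum of the groups $\bR^H(X)^{N_GH}$ over the conjugacy classes of non-solvable subgroups $H$. Stolz' conjecture predicts that these vanish for $X=\pt$. The smallest case is $H=A_5$. Our method does not reach it: a perfect group has no non-trivial characters, so Proposition \ref{prop:invertible} says nothing about it.
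\end{remark}

\end{document}
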